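# Negative specific heat in a Lennard-Jones-like gas with long-range and marginal interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the large-$N$ microcanonical caloric curve of a Lennard-Jones-like gas with attraction $\propto r^{-\alpha}$, in dimension $d$ and at any fixed density. We prove that it has a region of negative specific heat for every $0<\alpha/d\le1$. In the marginal case $\alpha=d$, this region has a universal shape and a relative width of order $(\ln\ln N)^2/\ln N$. For $\alpha<d$ we obtain the curve with its exact scaling exponents, and show that equilibrium velocities are Maxwellian.

&nbsp;

Molecular dynamics of a two-dimensional gas led Borges and Tsallis [1] to associate negative specific heat with attractive tails $r^{-\alpha}$ in the range $0\le\alpha/d<1$. Their long-range caloric curves had $\alpha/d=0.5$ and $N\le400$. Ison, Chernomoretz and Dorso [2] then saw loops in small dilute systems at other exponents, including $\alpha=d$. For $\alpha<d$, mean-field theory predicts a collapse [3]. In the gravitational case, a core–halo model of Chavanis [4] shows that the core appears with a logarithmically small fraction of the mass. For $\alpha=d$, the Kac-type treatment of hard spheres in [5] gives a van der Waals free energy with the Maxwell construction, so the leading order reveals no anomaly. We know of no proof of negative specific heat for the gas of [1], and of no prediction of its size at $\alpha=d$.

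Here we start from the $N$-particle phase-space integral. The particles occupy a cube of side $L$ at fixed density $\rho=N/L^d$, with
$$
\mathcal H=K+U,\qquad U=\frac{C_\alpha}{\tilde N}\sum_{i<j}\left(r_{ij}^{-s}-r_{ij}^{-\alpha}\right)+\sum_{i,w}r_{iw}^{-s},\qquad \tilde N=1+d\int_1^{N^{1/d}}r^{d-1-\alpha}dr .
$$
Here $K=\sum p_i^2/2$, $r_{iw}$ is the distance to wall $w$, and $C_\alpha$ gives the unscaled pair potential unit depth. We allow any $s>d$; in [1], $s=12$. Let $N!\,e^{S(E)}$ be the volume of $\{\mathcal H\le E\}$. Integration over momenta gives exactly
$$
T(E)\equiv\frac{2\langle K\rangle}{dN}=\frac1{S'(E)} ,
$$
so negative specific heat means convexity of $S$.

Write $\mathcal R=\sum_{i<j}r_{ij}^{-s}$. Hardin and Saff [6] proved that, for $k$ points in the unit cube,
$$
\min\mathcal R\sim c_s k^{1+s/d},\qquad 0<c_s<\infty. \tag{1}
$$
For $\alpha<d$, put $\kappa=N^{(d-\alpha)/(s-\alpha)}$, and let $-b<0$ be the infimum over probability densities of
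$$
\mathcal F[\mu]=c_s\int\mu^{1+s/d}-\frac12\iint\frac{\mu(z)\mu(z')}{|z-z'|^\alpha}.
$$
For $\alpha=d$, put $\lambda=\tilde N=1+\ln N$ and $\kappa=\lambda^{d/(s-d)}$. In this case let $-b$ be the minimum of $e(\mu)=c_s\mu^{s/d}-\omega\mu/2$, where $\omega$ is the volume of the unit ball. The minimizer $\mu_*$ satisfies $\omega\mu_*/2=sb/(s-d)$. In both cases set
$$
\Theta=C_\alpha\kappa^{s/d}/\tilde N,\qquad\varepsilon=b\Theta,\qquad\Lambda=\ln(\kappa/\rho).
$$
All limits are for $N\to\infty$. We begin with the marginal caloric curve.

**Theorem 1.** *Let $\alpha=d$ and $\delta=\frac{s}{s-d}\frac\Lambda\lambda$. There are numbers $S_0$, $T_0\sim\varepsilon/\Lambda$ and $E_0\sim\frac d2NT_0$, depending on $N$, such that at $E=E_0-\phi\,\delta N\varepsilon$*
$$
S(E)=S_0+\frac{E-E_0}{T_0}+N\delta^2\,[\Psi(\phi)+o(1)],\qquad\Psi(\phi)=\phi\ln\phi-\phi-\frac{\phi^2}2, \tag{2}
$$
*locally uniformly in $\phi>0$.*

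Taking differences in (2), the harmonic mean of $T$ over any fixed interval of $\phi$ is
$$
\bar T=T_0\left[1+\frac{s}{(s-d)\lambda}\left(\overline{\ln\phi-\phi}+o(1)\right)\right],
$$
where the bar on the right is the average over that interval. The gas therefore heats up as it loses energy for $0<\phi<1$, and cools for $\phi>1$. Negative specific heat thus extends beyond the range proposed in [1], in a window of relative width $\asymp(\ln\ln N)^2/\ln N$.

**Theorem 2.** *Let $0<\alpha<d$ and $\gamma=\frac{s(d-\alpha)}{d(s-\alpha)}$. The ground-state energy is $\sim-N\varepsilon$.*

*(a) At $E=-uN\varepsilon$, for every $0<u<1$,*
$$
T\sim(1+\gamma)\,u^{\gamma/(1+\gamma)}\,\varepsilon/\Lambda .
$$

*(b) Let $W(\phi)=\frac d2(1+\gamma)\phi^\gamma-\phi^{1+\gamma}$, and let $\vartheta\in(0,1)$ solve $-\ln(1-\vartheta)=(1+\gamma)\vartheta$. Put $\phi_c=\frac d2(1+\gamma)\vartheta$ and $w_c=W(\phi_c)>0$. At $E=wN\varepsilon/\Lambda^{1+\gamma}$,*
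$$
\frac{\Lambda^{1+\gamma}}{\varepsilon}\,T\to
\begin{cases}2w/d,& w>w_c,\\ (1+\gamma)\phi^\gamma,& w=W(\phi)<w_c,\ \phi>\phi_c.\end{cases}
$$

*(c) At all these energies, the law of $p_1/\sqrt T$ converges in total variation to the standard Gaussian.*

The limiting temperature decreases with energy throughout (a), and in (b) for $w<w_c$. At $w_c$ it drops by the factor $1-\vartheta$. The mechanism behind (b) is that of [4].

Theorem 2 also determines the data collapse sought in [1], since
$$
\varepsilon\asymp N^x,\qquad x=\frac{\alpha(d-\alpha)}{d(s-\alpha)}.
$$
Division by $\tilde N$ therefore does not make this gas extensive. For $d=2$, $\alpha=1$ and $s=12$, the transition energy per particle grows as $N^{1/22}/(\ln N)^{17/11}$, in place of the fitted $N^{0.0876}$. The temperatures in (a) diverge as $N^{1/22}/\ln N$.

The density enters the leading asymptotics only through $\Lambda$. Hence no fixed density suppresses the anomaly at large $N$. Finally, by (c), negative specific heat does not bring a non-Maxwellian equilibrium distribution with it.

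The proofs use three elementary facts about $k$ points. Constants $c,C>0$ may change from line to line.

**(F1)** For all $t,r>0$,
$$
\sum_{r_{ij}\le r}r_{ij}^{-\alpha}\le C\,(tk+t^{1-s/d}\mathcal R)\times\begin{cases}r^{d-\alpha},&\alpha<d,\\1+\ln_+(tr^d),&\alpha=d.\end{cases}
$$
To see this, let $n_\ell$ count the pairs within distance $\ell$. If $t\ell^d\le1$, use $n_\ell\le\ell^s\mathcal R$. Otherwise use $n_\ell\le C\sum k_Q^2$, where $k_Q$ are the occupation numbers of cubes of side $\ell$. Cubes with $k_Q\le t\ell^d$ contribute at most $Ct\ell^dk$. By (1), the others contribute at most $C\ell^dt^{1-s/d}\mathcal R$. The left side of (F1) equals $r^{-\alpha}n_r+\alpha\int_0^r\ell^{-\alpha-1}n_\ell\,d\ell$, and the bound follows.

**(F2)** Let the points lie in a cube, with nearest-neighbour distances $r_i$. Moving each within the cube by at most $\eta r_i$, for small $\eta$, changes all distances by factors $1+O(\eta)$. The allowed balls are disjoint and $\sum r_i^{-s}\le2\mathcal R$. By the arithmetic–geometric mean inequality, the resulting configurations and their relabellings have volume at least $k!\,[c\eta^d(k/\mathcal R)^{d/s}]^k$.

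**(F3)** Let the points have mean density at most $\mu$ in a region, with $\mu r^d$ small. Balls of radius $r$ around them cover a fraction $O(\mu r^d)$ of the region. Outside these balls, their repulsive potential has average $O(\mu r^{d-s})$.

**Proof of Theorem 1.** We use the cells and corridors of Lebowitz and Penrose [7], and balance a droplet against the depletion of its vapour, as in [8]. The difficulty is that the attraction has weight of order $1/\lambda$ at every scale, including that of the cells, while (2) needs precision of about $1/\lambda^2$. Step 4 handles this with Hölder's inequality.

*Step 1: scales.* Measure lengths in units of $\kappa^{-1/d}$ and energies in units of $\Theta$. The box now has side $M$, with $N/M^d=\rho_0=e^{-\Lambda}$, and
$$
U=\mathcal R-\lambda^{-1}\sum_{i<j}r_{ij}^{-d}+\text{walls}.
$$
Put $\mu_0=\sqrt{\rho_0}$, which is of the order of a negative power of $\lambda$, and $P=\lfloor e^{\Lambda^2}\rfloor=N^{o(1)}$. We write $\mathrm{negl}$ for a quantity that is $O(\lambda^{-j})$ for every $j$, such as a negative power of $P$. Adding or removing a boundary layer of thickness $P^C$ changes the volume by $\mathrm{negl}\cdot N$.

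Let $G$ be the self-convolution of the uniform probability density on the ball of radius $1/2$. It is radial and Lipschitz. With $G_\ell=\ell^{-d}G(\cdot/\ell)$,
$$
\lambda^{-1}|y|^{-d}=\frac{d\omega}\lambda\int_0^\infty G_\ell(y)\frac{d\ell}\ell .
$$
Let $\mathcal A(\ell_1,\ell_2)$ be the part of $\lambda^{-1}\sum r_{ij}^{-d}$ coming from $\ell_1<\ell<\ell_2$. The kernel of $\mathcal A(P^2,M/P)$ has integral
$$
A=\frac{d\omega}\lambda\ln\frac M{P^3}\to\omega .
$$
The kernel $J$ of $\mathcal A(M/P,\infty)$ has integral $O(\ln P/\lambda)$ over the box. Kernels act by convolution below.

Apply (F1) with $t=\lambda^{-2\sigma}$. For $k$ particles it gives
$$
\mathcal A(0,P^2)\le\xi\mathcal R+\lambda^{-1-\sigma}k,\qquad\xi=\lambda^{-1+2\sigma s/d}. \tag{3}
$$
Fix $\sigma>0$ so small that $\Lambda\xi\mu_0+(\Lambda\xi)^2=O(\lambda^{-1-\sigma})$.

If $\mu$ is the density histogram of a configuration on cubes of side $h'\le\ell$, Young's inequality gives
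$$
\sum_{i,j}G_\ell(y_i-y_j)=\langle\mu,G_\ell\mu\rangle+O(h'/\ell)\int\mu^2,\qquad\langle\mu,G_\ell\mu\rangle\le\int\mu^2. \tag{4}
$$

*Step 2: one cell.* For $k=\mu h^d$ particles in a cube $Q$ of side $h=P^3$, define
$$
H_Q=\mathcal R-(1-d/P)^{-1}\mathcal A(0,P^2),\qquad f(\beta,\mu)=-h^{-d}\ln\frac1{k!}\int_{Q^k}e^{-\beta H_Q},
$$
where $1/2\le\beta b/\Lambda\le2$.

At low density we use the Mayer bound [9, Ch. 4]. For a pair potential $v$ with stability constant $B$, and for $\operatorname{Re}\beta>0$, the coefficient of $z^n$ in $|Q|^{-1}\ln\Xi(z)$ has modulus at most
$$
\left(Ce^{2B\operatorname{Re}\beta}\int|e^{-\beta v}-1|\right)^{n-1}.
$$
Here $\Xi$ is the grand partition function. By (3), $B=o(1/\Lambda)$. The integral is $O(\Lambda)$, also for complex $\beta$ within $c\Lambda$ of our interval.

Thus $h^{-d}\ln\Xi=z+O(\Lambda z^2)$ for $|z|\le c/\Lambda$. For $\mu\le\mu_0$, choose $z$ to give mean occupation $k$. The characteristic function of the centred occupation is $\exp\{k[e^{i\theta}-1-i\theta+O(\Lambda z\theta^2)]\}$. By Fourier inversion, occupation $k$ has probability $\asymp(1+k)^{-1/2}$. Therefore
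$$
f=\mu\ln\mu-\mu+f_1(\beta,\mu)+\mathrm{negl}\qquad(\mu\le\mu_0), \tag{5}
$$
where $f_1$ is analytic in both variables for $|\mu|\le c/\Lambda$, and $f_1=O(\Lambda\mu^2)$. Since $f$ is concave in $\beta$, (5) may be differentiated once in $\beta$ with a negligible error. For $\mu\le\mu_0$, we let $f$ denote the smooth part of (5) from now on.

At higher density, (1) and (3) bound $f$ from below, while (1) and (F2) bound it from above. Uniformly for $\mu>\mu_0$,
$$
f/\mu=\ln\mu+\beta c_s\mu^{s/d}+o(\Lambda)(1+\mu^{s/d}). \tag{6}
$$
Now restrict to $3/4\le\beta b/\Lambda\le5/4$. For bounded $\mu>\mu_0$, concavity and (6) give
$$
\partial_\beta f/\mu=c_s\mu^{s/d}+o(1). \tag{7}
$$

Let $g=f-\beta A\mu^2/2$, and subtract its tangent at $\rho_0$:
$$
q(\mu)=g(\mu)-g(\rho_0)-g'(\rho_0)(\mu-\rho_0).
$$
Cauchy's estimates give $g''=1/\mu+O(\Lambda)$ on $(0,\mu_0]$. Hence
$$
q(\mu)=\begin{cases}(1+o(1))\,[\mu\ln(\mu/\rho_0)-\mu+\rho_0],&\mu\le\mu_0,\\ \mu\,[\Lambda+\ln\mu+\beta e(\mu)+o(\Lambda)(1+\mu^{s/d})],&\mu>\mu_0.\end{cases} \tag{8}
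$$

Define $R$ by $\mu_*\omega R^d=\delta N$, and put $a=\frac{d\omega}\lambda\ln(RP/M)$. Then $0<a=O(\ln P/\lambda)$. Set
$$
\Delta(\beta)=\max_{\mu>\mu_0}\left[\frac{\beta a\mu}2-\frac{q(\mu)}\mu\right],\qquad Y(\mu)=q(\mu)-\frac{\beta a\mu^2}2+\Delta\mu ,
$$
so that $Y\ge0$ for $\mu>\mu_0$. Since $\ln\mu_0=-\Lambda/2$, (8) gives $\Delta=\beta b-\Lambda+o(\Lambda)$. It also gives, for each fixed $\eta>0$,
$$
Y(\mu)\ge c_\eta\Lambda(\mu+\mu^{1+s/d})\qquad(\mu>\mu_0,\ |\mu-\mu_*|\ge\eta). \tag{9}
$$
Every maximizer $\mu_1$ in the definition of $\Delta$ therefore tends to $\mu_*$. By (7), the continuous function $\Delta$ has one-sided slopes $b+o(1)$.

*Step 3: density profiles.* For a density $\mu(y)$ of total mass $N$, with values in $h^{-d}\mathbb N$ wherever it exceeds $\mu_0$, let
$$
\mathcal G[\mu]=\int g(\mu)-\frac\beta2\langle\mu,J\mu\rangle,\qquad\mathcal G_0=\mathcal G[\rho_0].
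$$
The shape of the droplet will enter through
$$
\Pi[\chi]=a\int\chi^2-\langle\chi,J\chi\rangle
=\frac{d\omega}\lambda\left\{\int_{M/P}^R\langle\chi,\chi-G_\ell\chi\rangle\frac{d\ell}\ell-\int_R^\infty\langle\chi,G_\ell\chi\rangle\frac{d\ell}\ell\right\}.
$$
This is a version of the $0$-fractional perimeter [10]. It was derived for hard spheres at zero temperature, with the short scales removed, in [11].

Let $\chi$ equal $\mu_*$ on a ball and have mass $\phi\delta N$, and let $\beta b\sim\Lambda$. Then $\beta\omega\mu_*/2\sim\delta\lambda$. Moving the splitting point $R$ to the radius $R\phi^{1/d}$ of the ball gives
$$
\tfrac\beta2\Pi[\chi]=N\delta^2[-\phi\ln\phi+c_1\phi+o(1)], \tag{10}
$$
where $c_1$ depends only on $d$. It is finite because the first integrand vanishes linearly in $\ell/R$.

Choose $\beta_0$ with $\Delta(\beta_0)=(c_1-1)\delta$. Then $\beta_0b\sim\Lambda$. For fixed real $\tau$,
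$$
\beta=\beta_0+\tau\delta/b\quad\Longrightarrow\quad\Delta=\delta\,[c_1-1+\tau+o(1)]. \tag{11}
$$

**Lemma.** *Take $\beta$ as in (11). Let $D=\{\mu>\mu_0\}$ and $n=\int_D\mu=\phi\delta N$. Uniformly over profiles,*
$$
\mathcal G[\mu]-\mathrm{negl}\int\mu^2\ \ge\ \mathcal G_0-N\delta^2[\tau\phi+\Psi(\phi)+o(1+\phi^2)], \tag{12}
$$
$$
\mathcal G[\mu]-C\Lambda\xi\int(\mu^2+\mu^{1+s/d})\ \ge\ \mathcal G_0-O(N\lambda^{-1-\sigma}). \tag{13}
$$
*For $\phi$ in a compact subset of $(0,\infty)$, equality holds in (12) for the profile equal to $\mu_1$ on a central ball and constant outside it.*

*Proof.* We omit errors $\mathrm{negl}\cdot N$. Write $\mu=\rho_0+\tilde\mu+\chi$ with $\chi=\mu1_D$, and put $I=\int_{D^c}q(\mu)$. We have $\rho_0|D|\le\mu_0n=o(n)$. Jensen's and Pinsker's inequalities, applied to (8), then give
$$
I\ge(1-o(1))\frac{n^2}{2N},\qquad n+\|\tilde\mu\|_1\le C\sqrt{NI}. \tag{14}
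$$
Since $0\le\rho_0+\tilde\mu\le\mu_0$,
$$
\beta\,\big|\langle\mu,J\mu\rangle-\langle\rho_0,J\rho_0\rangle-\langle\chi,J\chi\rangle\big|\le C\frac{\Lambda\ln P}\lambda\mu_0\sqrt{NI}=o(I)+o(N\delta^2).
$$
The tangent subtracted from $g$ contributes nothing to $\mathcal G[\mu]-\mathcal G_0$, because the mass is fixed. So
$$
\mathcal G[\mu]-\mathcal G_0=(1+o(1))I-n\Delta+\int_DY(\mu)+\frac\beta2\Pi[\chi]+o(N\delta^2). \tag{15}
$$

Let $\chi_1$ be the part of $\chi$ where $|\mu-\mu_*|<\eta$, with mass $n_1=\phi_1\delta N$, and let $\chi_2=\chi-\chi_1$. Then
$$
|\Pi[\chi]-\Pi[\chi_1]|\le C\frac{\ln P}\lambda\int(\chi_2+\chi_2^2).
$$
By (9), replacing $\chi$ by $\chi_1$ in (15) costs only $o(\int_D Y)$.

Suppose $\phi_1$ lies in a compact subset of $(0,\infty)$. Discard from $\Pi[\chi_1]$ the scales $\ell<\eta R$, whose contribution is nonnegative. For the other scales use Riesz's rearrangement inequality [12]: among sets $X$ of given volume, a ball maximizes $\langle1_X,G_\ell1_X\rangle$. This bounds $\frac\beta2\Pi[\chi_1]$ below by (10) at $\phi_1$, with an error $O(\eta|\ln\eta|)N\delta^2$.

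For small or large $\phi_1$, use $\langle\chi_1,G_\ell\chi_1\rangle\le Cn_1\min(1,n_1\ell^{-d})$. It gives
$$
\tfrac\beta2\Pi[\chi_1]\ge-CN\delta^2\phi_1\ln(1+\phi_1).
$$
In both ranges this bound and (10) are small compared with $N\delta^2(1+\phi_1^2)$.

We may replace $\phi_1$ by $\phi$, because $\int_DY\ge c_\eta(\Lambda/\delta)N\delta^2(\phi-\phi_1)$ and $\phi\le1/\delta$. Insert (11) and (14) in (15), and let $\eta\to0$ after $N\to\infty$. This proves (12) without the subtracted term, and leaves half of $\int_DY$ unused.

Now subtract $\xi'\int(\mu^2+\mu^{1+s/d})$, where $\xi'=o(1)$. On $D^c$ this costs at most $2\xi'\mu_0N$. The contribution of $\chi_2$ is absorbed by $\int_DY$. That of $\chi_1$ is at most $C\xi'n$, and $C\xi'n\le I/2+C'\xi'^2N$. Taking $\xi'=\mathrm{negl}$ completes (12), and taking $\xi'=C\Lambda\xi$ gives (13).

For the ball profile, $Y=0$, $I\sim n^2/2N$, and (10) holds. This gives equality. ∎

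*Step 4: upper bound on $S$.* We drop the wall energy. Consider the $P$ grids of side $h$ shifted by $jP^2(1,\dots,1)$, $0\le j<P$. A pair at distance less than $P^2$ is separated by at most $d$ of them. By averaging, every configuration has a grid for which
$$
\mathcal R-\mathcal A(0,P^2)\ge\sum_QH_Q .
$$
Classify configurations by the first such grid, and by the mass $n=\phi\delta N$ in its cells of density above $\mu_0$. There are at most $P(N+1)$ classes. For one class, write $Z[U]=\frac1{N!}\int e^{-\beta U}$.

Let $\theta=\ln P^2/\ln(M/P^3)=O(\Lambda^2/\lambda)$, and put $U_0=\mathcal R-\mathcal A(0,P^2)-\mathcal A(M/P,\infty)$. Then $U=(1-\theta)U'+\theta U''$, where
$$
U'=U_0-\frac{\mathcal A(P^4,M/P)}{1-\theta},\qquad U''=U_0-\frac{\mathcal A(P^2,P^4)}\theta .
$$
Both rescaled kernels have integral $A$. Hölder's inequality gives
$$
Z[U]\le Z[U']^{1-\theta}Z[U'']^\theta. \tag{16}
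$$

The energy $U'$ contains no scales near $h$. By (4), each histogram $\mu$ on the chosen grid contributes at most $\exp\{-\mathcal G[\mu]+\mathrm{negl}\,(N+\int\mu^2)\}$ to $Z[U']$. There are $e^{\mathrm{negl}\cdot N}$ histograms, so (12) gives
$$
\ln Z[U']\le-\mathcal G_0+N\delta^2[\tau\phi+\Psi(\phi)+o(1+\phi^2)]. \tag{17}
$$

For $U''$ we use histograms on smaller cubes, of side $P$. By (3) and (4),
$$
U''\ge(1-\xi)\mathcal R-\lambda^{-1-\sigma}N-\frac{A+\mathrm{negl}}2\int\mu^2-\frac12\langle\mu,J\mu\rangle .
$$
Let $f_0$ be defined like $f$, but for the energy $\mathcal R$ in a cube of side $P$. To compare the two, tile an $h$-cell with equally occupied $P$-cubes. Contract each about its centre by the factor $1-\eta_P$, where $\eta_P=P^{-(s-d)/(2s)}$. The repulsion between cubes is $O(\mu P^d(\eta_PP)^{-s})=\mathrm{negl}\cdot\mu$ per particle. Dropping the attraction gives
$$
f(\beta,\mu)\le f_0\big((1-\eta_P)^{-s}\beta,\mu\big)+\mathrm{negl}\,(1+\mu^2).
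$$

The excess $f_0(\beta,\mu)-f_0(0,\mu)$ is concave in $\beta$ and vanishes at $\beta=0$. It is at most $C\Lambda(\mu^2+\mu^{1+s/d})$. This follows from the Gibbs variational principle, on placing the particles one at a time using (F3) with $r=c\min(1,\mu^{-1/d})$. Consequently
$$
f_0((1-\xi)\beta,\mu)\ge f(\beta,\mu)-C\Lambda\xi(\mu^2+\mu^{1+s/d})-\mathrm{negl}.
$$
Drop the repulsion between the $P$-cubes in $U''$ and apply (13). This yields
$$
\ln Z[U'']\le-\mathcal G_0+O(N\Lambda\lambda^{-1-\sigma}).
$$
In (16) this error is multiplied by $\theta$ and becomes $o(N\delta^2)$. Hence (17) holds for $Z[U]$ itself.

Define
$$
\mathcal L(\beta)=\frac{dN}2\ln\frac{2\pi}\beta-\mathcal G_0(\beta),\qquad E_0=-\mathcal L'(\beta_0)\sim\frac{dN}{2\beta_0}.
$$
Cauchy's estimates in (5) give $\mathcal L''=O(N/\Lambda^2)$. For $\beta$ as in (11), $\mathcal L$ therefore equals its tangent at $\beta_0$ up to $o(N\delta^2)$.

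Let $E=E_0-b\phi_0\delta N$. A class contributes at most $e^{\beta E}(2\pi/\beta)^{dN/2}Z[U]$ to $e^{S(E)}$. The logarithm of this is at most
$$
\mathcal L(\beta_0)+\beta_0E+N\delta^2[\Psi(\phi)+\tau(\phi-\phi_0)+o(1+\phi^2)].
$$
In each class choose $\tau=\pm\tau_0$ so that $\tau(\phi-\phi_0)\le0$. Sum over classes, and let $\tau_0\to\infty$ after $N\to\infty$. Since $\Psi$ is continuous and $\Psi\le C-\phi^2/4$,
$$
S(E)\le\mathcal L(\beta_0)+\beta_0E+N\delta^2[\Psi(\phi_0)+o(1)]. \tag{18}
$$

*Step 5: lower bound on $S$.* Take the ball profile of the Lemma at $\beta_0$. Round it to integer occupations of the $h$-cells at distance at least $h$ from the walls. This changes $\mathcal G$ by $\mathrm{negl}\cdot N$. Sample the cells independently from their Gibbs measures, and the momenta from the Maxwellian. Then contract each cell by $1-\eta_P$, which has Jacobian $e^{-\mathrm{negl}\cdot N}$.

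Contraction multiplies $\mathcal A(0,P^2)$ inside a cell by at least $(1-\eta_P)^{-d}\ge(1-d/P)^{-1}$. It multiplies the repulsion $\mathcal R_Q$ inside the cell by $1+\mathrm{negl}$. The walls and the repulsion between cells contribute $\mathrm{negl}\cdot N$.

Let $X$ be either the ball or its complement in the box, holding $n_X$ particles. Since $G$ is a convolution square, the Cauchy–Schwarz inequality gives, for $\ell\le M/P$,
$$
\sum_{y_i,y_j\in X}G_\ell(y_i-y_j)\ge\frac{n_X^2}{|\{y:\operatorname{dist}(y,X)\le\ell\}|}=(1-\mathrm{negl})\int_X\mu^2 .
$$
The diagonal terms are negligible for $\ell\ge P^2$, and (4) handles $\ell>M/P$. Therefore
$$
\mathcal H\le\bar{\mathcal H}+\mathrm{negl}\Big(N+\sum_Q\mathcal R_Q\Big),\qquad\bar{\mathcal H}=K+\sum_QH_Q-\frac A2\int\mu^2-\frac12\langle\mu,J\mu\rangle ,
$$
where the right side is evaluated before contraction.

By (3), (5) and (7), $\sum\mathcal R_Q$ has mean $O(N)$. The cell energies are independent. Their variances are at most $P^C$, since $|h^df|\le P^C$ on our interval of $\beta$ bounds their exponential moments. Let $\bar E$ be the mean of $\bar{\mathcal H}$. By Markov's and Chebyshev's inequalities, with probability at least $1/2$,
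$$
|\bar{\mathcal H}-\bar E|\le N\lambda^{-3},\qquad\mathcal H\le\bar E+2N\lambda^{-3}. \tag{19}
$$
Moreover, (5) and (7) give
$$
\bar E=\frac{dN}{2\beta_0}+\partial_\beta\mathcal G[\mu]+\mathrm{negl}\cdot N=E_0-(b+o(1))\,n .
$$
Adding one cell to the ball changes $\bar E$ by $\mathrm{negl}\cdot N$. We can thus choose the ball so that $2N\lambda^{-3}\le E-\bar E\le3N\lambda^{-3}$. Then $n/(\delta N)\to\phi_0$.

The event (19) now lies in $\{\mathcal H\le E\}$. The sampling density is proportional to $e^{-\beta_0\bar{\mathcal H}}$, so counting relabellings gives
$$
S(E)\ge\frac{dN}2\ln\frac{2\pi}{\beta_0}-\mathcal G[\mu]+\beta_0E-O(N\Lambda\lambda^{-3}).
$$
The equality case of the Lemma turns this into the reverse of (18). Restoring units, with $T_0=\Theta/\beta_0$, proves (2). ∎

**Proof of Theorem 2.** We return to the original units. Put $R=(N/\kappa)^{1/d}$, so that $R\to\infty$ and $(L/R)^d=e^\Lambda$. In the coordinates $z_i=x_i/R$, the pair energy is $N\Theta\mathcal W$, with
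$$
\mathcal W=N^{-1-s/d}\sum_{i<j}|z_i-z_j|^{-s}-N^{-2}\sum_{i<j}|z_i-z_j|^{-\alpha}.
$$

*Step 1: ground states.* Consider at most $N$ points with $\mathcal W\le0$. By (F1) with $t=N$, the repulsive term is bounded, and pairs closer than $r$ contribute $O(r^{d-\alpha})$ to the attraction.

Form the histogram $\mu_N$, with mass $1/N$ per point, on cubes whose side tends to zero slowly. Apply (1) in each cube, and use the Lipschitz continuity of $\min(|z|^{-\alpha},r^{-\alpha})$. Letting $r\to0$ gives
$$
\mathcal F[\mu_N]\le\mathcal W+o(1). \tag{20}
$$
Conversely, approximate a near-minimizer of $\mathcal F$ by a density that is constant on each of finitely many small disjoint closed cubes. Fill each with a minimizer from (1). The repulsion between cubes is $O(N^{1-s/d})$, so $\mathcal W\le-b+\eta$ for any given $\eta>0$. (See [13] for such continuum limits of the repulsion.)

By scaling, the infimum of $\mathcal F$ at mass $\zeta$ is $-b\zeta^{1+\gamma}$. Likewise, the least pair energy of $n\le N$ particles is $\sim-N\varepsilon(n/N)^{1+\gamma}$ as $n\to\infty$. It is approached by clusters of diameter $O_\eta(R)$ with $\mathcal R\le Cn\kappa^{s/d}$. Since $R=o(L)$, this gives the ground-state energy.

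*Step 2: the entropy cost of a core.* Let $\mathbb P$ be the law of independent uniform positions. Fix a small $\eta>0$. Call a particle *dense* if its unit cube contains more than $m=\kappa^{1-\eta}$ particles, and *sparse* otherwise.

The negative part of the pair potential is at most $C\min(1,r^{-\alpha})/\tilde N$. Summed over all sparse particles, it is therefore at most $Cm^{\alpha/d}\le C(m/\kappa)^{\alpha/d}\Theta$ at every point. If $n$ particles are dense,
$$
U\ge-N\varepsilon\left[(1+o(1))(n/N)^{1+\gamma}+N^{-c}\right]. \tag{21}
$$
There are at most $N/m$ dense cubes, and they can be chosen in $e^{o(N)}$ ways. Also $\binom Nne^{-\eta n\Lambda}\le(1+e^{-\eta\Lambda})^N=e^{o(N)}$. Thus
$$
\mathbb P(\text{at least }n\text{ dense particles})\le e^{o(N)}\binom Nn\left(\frac\rho m\right)^n\le e^{-(1-3\eta)n\Lambda+o(N)}. \tag{22}
$$

For a lower bound, put $n$ particles near a cluster from Step 1. By (F2), this has probability at least $e^{-n(\Lambda+C_\eta)}$. Add the others one at a time, at distance at least $1/\ln N$ from earlier particles and at least $1$ from the walls. This costs a factor $e^{-o(N)}$ in probability and adds at most $CN(\ln N)^s$ to the energy. For $n=0$ or $n\to\infty$,
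$$
\mathbb P\left(U\le-N\varepsilon[(1-\eta)(n/N)^{1+\gamma}-N^{-c}]\right)\ge e^{-n(\Lambda+C_\eta)-o(N)}. \tag{23}
$$

*Step 3: part (b).* Relative to $\mathbb P$, the microcanonical law of positions has density proportional to $K_+^{\mathcal N}$, where $K=E-U$ and $\mathcal N=dN/2-1$. Put $k=K\Lambda^{1+\gamma}/(N\varepsilon)$. By (21)–(23) and Laplace's method, $k$ concentrates, with exponentially small tails, at the maximizers of
$$
\tfrac d2\ln k-(k-w)_+^{1/(1+\gamma)}.
$$
These have the form $k=w+\phi^{1+\gamma}$, where $\phi\ge0$ maximizes $\frac d2\ln(w+\phi^{1+\gamma})-\phi$.

The derivative of the last function has the sign of $W(\phi)-w$. The function $W$ increases up to $d\gamma/2$ and then decreases. So the only candidates are the root of $W=w$ on the decreasing branch and, if $w>0$, the point $\phi=0$.

The advantage of $\phi>0$ over $0$ is $\frac d2\ln(1+\phi^{1+\gamma}/w)-\phi$, which decreases with $w$. The root wins for small $w$ and $0$ wins for large $w$, so there is a single switch. At the switch, $\vartheta=\phi^{1+\gamma}/k=2\phi/[d(1+\gamma)]$ satisfies $-\ln(1-\vartheta)=(1+\gamma)\vartheta$. This proves (b).

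*Step 4: the core in part (a).* Let $\zeta=u^{1/(1+\gamma)}$. Changing $K$ by a bounded factor changes its weight by only $e^{O(N)}$, whereas $\Lambda\to\infty$. Comparing (22) with (23) therefore shows that, with probability at least $1-e^{-N}$, at most $(\zeta+o(1))N$ particles are dense. Here the parameter $\eta$ of Step 2 tends to zero so slowly that $m=o(\kappa)$. Call these configurations *good*.

The dense particles of a good configuration have $\mathcal W\le-bu+o(1)$. By (20), their histograms form a minimizing sequence for $\mathcal F$ at mass $\zeta$. Lions [14, Sec. II] proved that such sequences are relatively compact in $L^1$, up to translations, when the infimum is strictly subadditive in the mass. This holds for $-b\zeta^{1+\gamma}$.

A limit $\mu$ satisfies the Euler–Lagrange equation
$$
(1+s/d)\,c_s\mu^{s/d}=(V-\nu)_+,\qquad V=\mu*|z|^{-\alpha},\qquad\nu=(1+\gamma)b\zeta^\gamma .
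$$
The multiplier $\nu$ is minus the derivative of the infimum with respect to the mass. Iterating $\mu\le CV^{d/s}$ with the Hardy–Littlewood–Sobolev inequality shows that $\mu$ is bounded. Hence $V$ is continuous and vanishes at infinity.

Let $U_i$ be the energy of particle $i$ due to the walls and the other particles. We claim that for each $\eta>0$ there is $c>0$ such that, for large $N$, every good configuration has:

1. a set of volume at least $cR^d$ where an added particle would have energy at most $-(\nu-\eta)\Theta$;
2. at least $cN$ particles with $U_i\ge-(\nu+\eta)\Theta$, each having at least $cN$ others within distance $R$;
3. at least $cN$ particles with $-\eta\Theta\le U_i\le\Theta/c$.

By compactness, it suffices to check this along a convergent subsequence. The set $\{\nu<V<\nu+\eta'\}$ is open and nonempty. Choose a ball $B$ of radius below $1/2$ whose double lies in it. On this double, $0<\mu\le C\eta'^{d/s}$, and there are only $O(mR^d)=o(N)$ sparse particles. Since $\mu>0$ there and the box is convex, $B$ lies in the box at distance at least $cR$ from the walls.

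The attraction on $B$ is at least $(\nu-o(1))\Theta$. By (F3), the repulsion is $O(\eta')\Theta$ on a fixed fraction of $B$. Taking $\eta'$ small gives property 1. The dense particles in $B$ number $(\mu(B)+o(1))N$. By the bound on close pairs in Step 1, most of them feel an attraction at most $(\nu+2\eta')\Theta$. This gives property 2. Most sparse particles satisfy property 3, by Markov's inequality. Indeed, their negative pair energies sum to $o(N\Theta)$, and all repulsions sum to $O(N\Theta)$.

*Step 5: the temperature in part (a).* We use a microcanonical form of Widom's insertion argument [15]. Fix particles $2,\dots,N$, and let $K'$ be $E$ minus their potential energy. Particle 1 then has conditional density proportional to $(K'-U_1)_+^{\mathcal N}$. By (F3), $U_1\le C$ on half of the box.

Suppose $K>\mathcal N(\nu+2\eta)\Theta/\Lambda$ and particle 1 is as in property 2. Then $K'$ obeys the same lower bound up to $O(\Theta)$. The points having $cN$ particles within distance $R$ fill a volume $O(R^d)$. So this event has conditional probability at most
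$$
C\,\frac{R^d\,[K'+(\nu+\eta)\Theta]^{\mathcal N}}{L^d\,[K'-C]^{\mathcal N}}\le C\exp\left[-\Lambda+\Lambda\frac{\nu+\eta+o(1)}{\nu+2\eta}\right]\le e^{-c\Lambda}.
$$

Suppose instead that $K<\mathcal N(\nu-3\eta)\Theta/\Lambda$, that property 1 holds, and that particle 1 is as in property 3. Deleting particle 1 raises the insertion energy by at most $1$. So this event has conditional probability at most
$$
C\,\frac{L^d\,[K'+\eta\Theta]^{\mathcal N}}{R^d\,[K'+(\nu-\eta)\Theta-1]^{\mathcal N}}\le C\exp\left[\Lambda-\Lambda\frac{\nu-2\eta-o(1)}{\nu-3\eta}\right]\le e^{-c\Lambda}.
$$

By symmetry of the labels, removing the requirement on particle 1 multiplies these probabilities by at most a constant on good configurations. Hence $K/\mathcal N$ is within $3\eta\Theta/\Lambda$ of $\nu\Theta/\Lambda$, except with probability $O(e^{-c\Lambda})$. Since always $K\le CN\Theta$, the exceptional event does not affect the leading term of the mean. This proves (a).

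Given $K$, the momenta are uniform on a sphere. The rescaled one-particle marginal of this law converges in total variation to a Gaussian. In both (a) and (b), $K/\langle K\rangle\to1$ in probability, and (c) follows. ∎

The endpoint $\alpha=0$, included in [1], must be excluded. There $\tilde N=N$, and $U+(N-1)/2$ is nonnegative. This quantity is $o(N)$ with probability $e^{-o(N)}$, by the sequential placement used for (23) with wall clearance $\ln N$. Hence $T\to\frac2d(E/N+\frac12)$, as for an ideal gas.

Our results concern equilibrium, and say nothing about metastable states reached by the dynamics. They show that the caloric curve decreases on the stated energy scales. Thus, for large $N$, $dT/dE<0$ somewhere in every fixed subinterval of the anomalous regions, although we do not determine its sign at each individual energy. We leave open the finite-size loops seen in [2] for $\alpha>d$.
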